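\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\MP}{M_{\rm P}}
\newcommand{\bp}{\bar p}
\newcommand{\br}{\bar\rho}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}

\title{Maximal energy and charge of gravitating Q-balls\\ in a general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spherical, nodeless Q-balls coupled to gravity are studied for a general positive scalar potential. Their maximal energy and charge are proved to lie between two versions of one explicit formula, with constants that depend neither on the potential nor on Newton's constant. No thin-wall or weak-field approximation is made. For the two model potentials of Multam\"aki and Vilja, the true limits are parametrically larger than the thin-wall estimates and are reached by relativistic objects. A limit exists whenever the field is massive and the interaction pressure near the vacuum is at most of order $|\phi|^{8/3}$. This exponent cannot be lowered.
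\end{abstract}

\section{Introduction}

A complex scalar field with an attractive self-interaction can bind its conserved charge into non-topological solitons, known as Q-balls \cite{coleman,leepang}. They occur along the flat directions of supersymmetric theories and are candidates for dark matter \cite{ks}. In flat space their charge can typically be arbitrarily large.

Multam\"aki and Vilja \cite{mv} argued that gravity limits the size of a Q-ball in every potential. Working in the thin-wall approximation and to first order in $G$, they estimated the maximal charge and energy for two model potentials. They concluded that the largest Q-balls are far from their Schwarzschild radii.

Several other limits are known for particular potentials. With $\MP=(4\pi G)^{-1/2}$, the maximal energy scales as $\MP^2/m$ for a free field \cite{kaup} and as $\sqrt\lambda\MP^3/m^2$ for a quartic repulsion \cite{csw}. It scales as $\MP^4/(mv^2)$ for a degenerate vacuum at $|\phi|=v$ \cite{flp}, and as $\MP^3/\sqrt{V_0}$ for Q-stars of density $V_0$ \cite{lynn}. Tamaki and Sakai \cite{ts} computed the solution branches for polynomial and Affleck--Dine potentials. Bo\v{s}kovi\'c and Barausse \cite{bb} gave a semi-analytic description for several solitonic potentials, and further scaling estimates are found in \cite{scal}. These results rest on numerical integration or on approximations. The closest rigorous work known to us is the existence theorem of Bizo\'n and Wasserman \cite{bw} for the free field.

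Here we prove a single two-sided estimate for the maximal energy and charge that holds for a general potential. The potential may have any number of wells and need not be convex or monotonic. The upper bound covers every nodeless spherical solution, stable or not, and the lower bound comes from constructing solutions.

Section 2 introduces the quantities in the estimate and the field equations. The estimate is stated and proved in Section 3 and evaluated for specific potentials in Section 4. Section 5 contains the conclusions.

\section{Theoretical considerations}

\subsection{Preliminaries: phases and walls}

The scalar Lagrangian is $\partial_\mu\phi^\dagger\partial^\mu\phi-V(|\phi|)$. We assume only that
\begin{equation}\label{hyp}
V(0)=V_f(0)=0,\qquad V(f)>0\ \text{ for } f>0,
\end{equation}
and that $V_f=dV/df$ is locally Lipschitz on $[0,\infty)$.

A homogeneous field $\phi=ae^{i\nu t}$, with $a,\nu>0$, has pressure and energy density
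\begin{equation}
\bp=\nu^2a^2-V(a),\qquad \br=\nu^2a^2+V(a).
\end{equation}
We measure the cost of joining it to the vacuum by
\begin{equation}
S=a\sqrt{\bp}+\sigma_\nu(a),\qquad
\sigma_\nu(a)=\int_0^a\sqrt{\big(V(f)-\nu^2f^2\big)_+}\;df ,
\end{equation}
where $x_+=\max(x,0)$. For $k>0$, we call the pair $(a,\nu)$ \emph{$k$-admissible} if
\begin{equation}\label{adm}
\bp>0,\qquad V_f(a)\ge2\nu^2a,\qquad kS\le \MP\,\bp^{3/2}/\br .
\end{equation}
The second condition says that the potential can hold the field at the amplitude $a$. The third says that the pressure can support the wall at the Jeans radius $\MP\sqrt{\bp}/\br$. The corresponding Jeans mass is
\begin{equation}
J=\MP^3\,\bp^{3/2}/\br^{\,2}.
\end{equation}
These interpretations are only motivation. With $\Sigma=\int_0^{\MP}\sqrt V\,df$, define
\begin{equation}\label{EQ}
\cE_k=\frac{\MP^4}{\Sigma}+\sup J,\qquad
\cQ_k=\frac{\MP^6}{\Sigma^2}+\sup\frac J\nu .
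\end{equation}
The suprema run over all $k$-admissible pairs and are zero if there are none.

From now on $\MP=1$ unless it is displayed. We write $A\lesssim B$ if $A\le CB$ with a purely numerical constant $C$, and $A\asymp B$ if this holds in both directions.

\subsection{Field equations}

We take $\phi=e^{i\omega t}f(r)$ and
\[
ds^2=N^2dt^2-y^{-2}dr^2-r^2d\Omega^2,\qquad y^2=1-2\mu(r)/r .
\]
The local frequency is $w=\omega/N$. A prime denotes $d/dr$, and a dot the proper derivative $y\,d/dr$. The energy density and radial pressure are
\[
\rho=w^2f^2+\dot f^2+V,\qquad p=w^2f^2+\dot f^2-V .
\]
The Einstein and scalar equations are
\begin{gather}
\mu'=r^2\rho,\qquad \frac{N'}{N}=\frac{\mu+r^3p}{r^2y^2},\label{ein}\\
\ddot f+\Gamma\dot f=gf,\qquad \Gamma=\frac{2y}{r}+\frac{\dot N}{N},\qquad g=\frac{V_f}{2f}-w^2 .\label{kg}
\end{gather}
Regularity at the centre means $\mu(0)=\dot f(0)=0$. Direct differentiation gives
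\begin{gather}
-p'=\frac{N'}{N}(\rho+p)+\frac{4\dot f^2}{r},\qquad
\Big(\ln\frac Ny\Big)'=\frac{r(\rho+p)}{y^2},\label{tov}\\
(r^2\dot N)\,\dot{}=r^2N(4w^2f^2-2V)=r^2N(\rho+3p-4\dot f^2).\label{tol}
\end{gather}

By a \emph{Q-ball} we mean a regular solution on $[0,\infty)$ with $y,w,f>0$, $f(\infty)=0$ and $p\ge0$. Its energy and charge are
\[
E=4\pi M,\quad M=\mu(\infty),\qquad Q=8\pi\int_0^\infty wf^2r^2\,\frac{dr}{y}.
\]
We allow $E=\infty$, so that the energy estimate needs no hypothesis beyond (\ref{hyp}).

The condition $p\ge0$ excludes no solution of finite energy. Indeed, Eqs.~(\ref{ein}) and (\ref{tov}) give
\begin{equation}\label{mono}
\Big(\frac{Np}{y}\Big)'=-\frac Ny\left[\frac{\mu(\rho+p)}{r^2y^2}+\frac{4\dot f^2}{r}\right]<0 .
\end{equation}
If $M<\infty$, then $N/y$ has a finite limit and $\liminf_{r\to\infty}|p|\le\liminf_{r\to\infty}\rho=0$, so $p>0$. Equation (\ref{mono}) also shows that $p>0$ for every Q-ball.

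For $M<\infty$ we normalise $N(\infty)=1$, so that $\omega=w(\infty)$. Then
\begin{equation}\label{vir}
E/2\le\omega Q\le2E .
\end{equation}
The upper bound follows from $N/y\le1$ and $w^2f^2\le\rho$. The lower bound follows by integrating (\ref{tol}) and using $r^2\dot N\ge N\mu$.

\subsection{Bounds implied by positive pressure}

Suppose that $p\ge0$ on an interval starting at the centre. There $p$ and $w$ decrease, and (\ref{tov}) gives
\begin{equation}\label{hyd}
-p'\ge\frac{\mu\rho}{r^2}+\frac{4\dot f^2}{r}.
\end{equation}
Since $\rho\ge p$, we also have $r^3p\le3\mu$, and hence $r^2p\le3/2$.

We need a version of Bondi's compactness bound \cite{bondi}; see also \cite{sharp}. Put $z=r\dot N/N$, so that $yz=\mu/r+r^2p$. From (\ref{tol}) and $r\dot y=\mu/r-r^2\rho$ we obtain
\[
r(z+y)\,\dot{}\le 3r^2p+\mu/r-yz-z^2\le z(2y-z).
\]
The right hand side is negative when $z+y>3$, and $z+y=1$ at the centre. Thus $z+y\le3$. Together with $yz\ge(1-y^2)/2$, this gives $y\ge3-2\sqrt2$. Therefore
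\begin{equation}\label{bondi}
\frac16\le y\le1,\qquad 0<\Gamma\le\frac4r,\qquad
\frac{N'}N\le\min\Big(\frac{18}{r},\frac{144\mu}{r^2}\Big).
\end{equation}

\section{The size limit for a general potential}

Let $E_{max}$ and $Q_{max}$ be the suprema of $E$ and $Q$ over all Q-balls.

\medskip\noindent{\bf Theorem.} {\it Let $K=10^4$. There is a numerical constant $k_0\in(0,1)$ such that, for every potential satisfying the assumptions of Section 2.1 and every $G>0$, Q-balls exist and
\begin{equation}\label{mainE}
\cE_K\lesssim E_{max}\lesssim\cE_{k_0}.
\end{equation}
If $\cE_{k_0}<\infty$, then every Q-ball has finite energy and
\begin{equation}\label{mainQ}
\cQ_K\lesssim Q_{max}\lesssim\cQ_{k_0}.
\end{equation}}

The upper bounds are proved in Sections 3.1 and 3.2. The idea is to find a shell across which the pressure falls slowly and to read off an admissible pair from it. The lower bounds are proved in Sections 3.3--3.5.

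\subsection{A shell of slowly falling pressure}

Consider any Q-ball. Call a radius $R$ \emph{slow} if $p(2R)\ge p(R)/64$. Call it \emph{good} if, in addition, $\int_R^\infty p\,dr\le6Rp(R)$. For a good radius, put
\[
q=p(R),\qquad X=\mu(R)+R^2\sqrt q .
\]
We shall show that $X\lesssim R$ and that at least one of the following holds:
\begin{itemize}
\item[(a)] $X\lesssim\cE_{k_0}$ and $XR\lesssim\cQ_{k_0}$;
\item[(b)] there is a $k_0$-admissible pair with $X\lesssim J$ and $\nu\le w(R)$.
\end{itemize}

On $[R,2R]$ we have $q/64\le p\le q$, and by (\ref{bondi}) $w$ varies by a bounded factor. Let $r_1$ minimise $\rho$ on $[4R/3,5R/3]$, and let $\rho_1,f_1,w_1$ be the values there. Then $\mu(3R/2)\gtrsim\mu(R)+R^3\rho_1$. Integrating (\ref{hyd}) over $[3R/2,5R/3]$ gives
\[
\rho_1\big(\mu(R)+R^3\rho_1\big)\lesssim qR .
\]
Hence
\begin{equation}\label{jeans}
R\lesssim\frac{\sqrt q}{\rho_1},\qquad
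X\lesssim\frac{qR}{\rho_1}\lesssim\frac{q^{3/2}}{\rho_1^2}.
\end{equation}
Since $q\lesssim\rho_1$, this includes $X\lesssim R$.

Next fix $r\in[R,2R]$. At every larger radius, $p\ge0$ and the decrease of $w$ imply $\dot f^2\ge(V-w(r)^2f^2)_+$. The field takes every value in $(0,f(r))$ on its way to infinity. Using (\ref{hyd}) and the fact that $R$ is good, we find
\begin{equation}\label{wall}
\sigma_{w(r)}(f(r))\le6\int_R^\infty\dot f^2\,ds\le\frac32\int_R^\infty s\,(-p')\,ds\lesssim qR .
\end{equation}
Two cases must now be separated.

\medskip\noindent\emph{Small amplitude: $f_1^2<2^{-15}qR^2$.}
Let $\ell$ be the signed proper distance from $r_1$. The interval $|\ell|\le R/3$ lies inside the shell $[R,2R]$. The function $f+18f_1\ell^2/R^2$ equals $f_1$ at $\ell=0$ and exceeds $2f_1$ at the ends, because $f>0$. It therefore has an interior minimum, at a radius $r_2$. There
\[
a:=f(r_2)\le f_1,\qquad|\dot f|\le12f_1/R,\qquad\ddot f\ge-36f_1/R^2 .
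\]
With $w_2=w(r_2)$, Eq.~(\ref{kg}) gives $V_f(a)/2-w_2^2a\ge-84f_1/R^2$. Define
\[
\nu^2=w_2^2-\frac{84f_1}{aR^2}.
\]
Then $V_f(a)\ge2\nu^2a$, and
\[
q\ge\bp=p(r_2)-\dot f(r_2)^2-\frac{84af_1}{R^2}\ge\frac q{64}-\frac{228f_1^2}{R^2}\ge\frac q{128}.
\]
In particular $\nu^2>0$. Moreover $\br\le2w_2^2a^2\lesssim\rho_1$. By (\ref{wall}) and (\ref{jeans}),
\[
S\le f_1\sqrt q+\sigma_{w_2}(a)+\tfrac12a^2\sqrt{w_2^2-\nu^2}
\lesssim qR\lesssim\frac{q^{3/2}}{\rho_1}\lesssim\frac{\bp^{3/2}}{\br}.
\]
The pair is thus $k_0$-admissible for a small enough numerical $k_0$, which we also take below $1/46$. Finally, $X\lesssim J$ by (\ref{jeans}), and $\nu\le w(R)$. This is (b).

\medskip\noindent\emph{Large amplitude: $f_1^2\ge2^{-15}qR^2$.}
Put $\Lambda=\sqrt{\rho_1}/f_1+1/R$. By (\ref{jeans}), $XR\lesssim f_1^2/\rho_1$. We also know that $X\lesssim R$, so
\begin{equation}\label{XL}
X^2\lesssim XR\lesssim\Lambda^{-2}.
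\end{equation}
Further, $V(f_1)\le\Lambda^2f_1^2$ and $w_1\le\Lambda$. Let $a_0=\min(f_1,1)$. Both $qR^2\lesssim f_1^2$ and $qR^2\le3/2$ hold, so (\ref{wall}) gives
\[
\sigma_0(a_0)\le\sigma_{w_1}(f_1)+\tfrac12w_1a_0^2\lesssim\Lambda a_0^2 .
\]
Enlarge $\Lambda$ by a numerical factor so that $\sigma_0(a_0)\le\Lambda a_0^2$. If $a_0=1$, then $\Sigma\le\Lambda$, and (a) follows from (\ref{XL}).

If $a_0<1$, compare $V$ with $B(f)=\Lambda^2f^2(1+f^{2/3})$, noting that $V(a_0)<B(a_0)$. As long as $V\le B$ on $[a_0,f]$ and $f\le1$, we have $\sigma_0(f)\le\Lambda f^2$. So either $\Sigma\le\Lambda$ again, or there is a first point $a\in(a_0,1]$ where $V=B$. At that point $V_f\ge B_f$. Choosing $\nu^2=B_f(a)/2a$, we get
\[
\nu\le2\Lambda,\qquad\bp=\tfrac13\Lambda^2a^{8/3},\qquad
\br\le\tfrac{13}3\Lambda^2a^2,\qquad S\le2\Lambda a^2 .
\]
Thus $\bp^{3/2}/\br\ge\Lambda a^2/23$, the pair is $\frac1{46}$-admissible, and $J\ge1/(100\Lambda)$. In both situations $\Lambda^{-1}\lesssim\cE_{k_0}$ and $\Lambda^{-2}\lesssim\cQ_{k_0}$, so (\ref{XL}) gives (a).

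\subsection{Total energy and charge}

All small radii are slow, and the set of slow radii is closed in $(0,\infty)$.

Suppose first that this set is unbounded. Given a slow $R$, let $R_1$ maximise $r^{3/2}p$ on $[R,\infty)$. The maximum exists because $r^2p\le3/2$. Then $\tilde R=\max(R,R_1/2)$ is slow, and
\[
p(r)\le p(\tilde R)(2\tilde R/r)^{3/2}\qquad(r\ge\tilde R),
\]
so $\tilde R$ is good. Good radii are therefore unbounded, and Section 3.1 gives $M\lesssim\cE_{k_0}$. If $M$ is finite, we choose a good $R\ge1/\omega$ with $M\le2\mu(R)$. By (\ref{vir}), it satisfies
\begin{equation}\label{MQ}
M\lesssim X,\qquad Q\lesssim MR .
\end{equation}

Suppose instead that there is a largest slow radius $R$. Then $p(2^jR)\le64^{-j}q$ for $j\ge0$. Hence $R$ is good, and $p\le64q(R/r)^6$ for $r\ge R$. Equation (\ref{hyd}) implies $\mu\mu'\le-r^4p'$, as in the classical integral theorems of stellar structure \cite{chandra}. It follows that
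\[
M^2\le\mu(R)^2+2\int_R^\infty r^4(-p')\,dr\lesssim X^2 .
\]
Since $f(\infty)=0$, Hardy's inequality gives
\[
\int_0^\infty r^2f^2dr\le\frac49\int_0^\infty r^4f'^2dr
\lesssim R^2M+\int_R^\infty r^5(-p')\,dr\lesssim R^2M ,
\]
where we used $R^3q\le3M$. As $\int w^2f^2r^2dr\le M$, the Cauchy--Schwarz inequality yields $Q\lesssim MR$. So (\ref{MQ}) holds here too, and $M\lesssim\cE_{k_0}$.

It remains to bound the charge when $M<\infty$. In case (a), Eq.~(\ref{MQ}) gives $Q\lesssim XR\lesssim\cQ_{k_0}$. In case (b), Eq.~(\ref{bondi}) gives $\ln(w(R)/\omega)\le144M/R\lesssim1$, so that $Q\lesssim M/\omega\lesssim J/\nu$. Both upper bounds are proved.

\subsection{Shooting from the centre}

For the lower bounds we adapt Coleman's overshoot--undershoot argument \cite{coleman}. Shooting was applied to the free gravitating field in \cite{bw}.

Extend $V$ evenly, and prescribe $f(0)=\alpha>0$ and $w(0)=w_0>0$. Integrated from $r=0$, Eqs.~(\ref{ein}) and (\ref{kg}) form a Volterra system with locally Lipschitz nonlinearities. The usual contraction argument gives a unique regular local solution. It depends continuously on $(\alpha,w_0)$, together with $\dot f$, on compact subintervals of its domain.

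We say that the solution is \emph{falling} on $[0,r]$ if $f\ge0$, $\dot f\le0$ and $p\ge0$ there. Put $D=w_0^2\alpha^2$, so that $p(0)\le D$. For a falling solution, (\ref{hyd}) gives $\int_0^r\dot f^2ds/s\le D/4$. Using $\rho\le2(w^2f^2+\dot f^2)$, Eq.~(\ref{bondi}) and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{fall}
\mu\le2Dr^3,\qquad\ln\frac{w_0}{w}\le144Dr^2,\qquad
\alpha-f\le\tfrac52w_0\alpha r .
\end{equation}
Also $\dot f^2\le D+\max_{[0,\alpha]}V$. A solution can therefore be continued for as long as it is falling.

We shall use the following fact.
\begin{itemize}
\item[($*$)] If the solution is falling with $f>0$ on $[0,r_0]$, where $r_0>0$, then $g(0)<0$ and $\dot f<0$ on $(0,r_0)$. At the end point, either $\dot f(r_0)<0$ or $g(r_0)>0$.
\end{itemize}
To prove it, write (\ref{kg}) as
\begin{equation}\label{flux}
(r^2N\dot f)\,\dot{}=r^2Nfg .
\end{equation}
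Suppose that $\dot f=g=0$ at some $s\in(0,r_0]$. Then $f-f(s)=o((r-s)^2)$ and $w'(s)<0$. Since $V_f$ is Lipschitz, $g$ has the sign of $r-s$ near $s$. By (\ref{flux}), $\dot f>0$ just before $s$, a contradiction. At an interior zero of $\dot f\le0$ we would have $\ddot f=0$, hence $g=0$, so there is no such zero. At a zero at $r_0$ we have $\ddot f\ge0$, hence $g>0$. Finally, if $g(0)=0$, then $f-\alpha=o(r^2)$ while $w_0^2-w^2$ is of order $r^2$. Thus $g(0)\ge0$ forces $\dot f>0$ near the centre, which proves ($*$).

The data \emph{overshoot} if the solution is falling until $f$ vanishes at a finite radius. At that radius $\dot f<0$ by uniqueness, so $p>0$ throughout. By ($*$) and continuous dependence, overshooting is an open condition.

The data \emph{undershoot} if $\dot f>0$ or $p<0$ at some point before $f$ vanishes. This is also an open condition, and it excludes overshooting. It holds whenever $g(0)\ge0$ or $p(0)<0$.

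If neither happens, the solution is falling and positive for all $r$. Its limit $f(\infty)$ is zero, since otherwise $\rho$ would have a positive lower bound, contradicting $\mu<r/2$. Hence \emph{every path of data from an overshoot to an undershoot passes through a Q-ball}.

To recognise overshoots, fix $\nu_1\ge0$ and put
\[
W(f)=\nu_1^2f^2-V(f),\qquad H=\dot f^2+W(f).
\]
Suppose that $f=b$ and $H\ge H_0\ge0$ at a radius $r_c\ge R$. Beyond $r_c$, for as long as the solution is falling and $w\ge\nu_1$, we claim that
\begin{equation}\label{loss}
p\ge H\ge H_0-\frac8R\Big[\sqrt{H_0}\,(b-f)+\sigma_{\nu_1}(b)-\sigma_{\nu_1}(f)\Big].
\end{equation}
The first inequality is immediate. For the second, note that
\[
\dot H=-2\Gamma\dot f^2-2(w^2-\nu_1^2)f\dot f\ge-8\dot f^2/R .
\]
Wherever $H\le H_0$ we have $|\dot f|\le\sqrt{H_0}+\sqrt{(-W)_+}$. Integrating from the last point at which $H=H_0$ gives (\ref{loss}).

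\subsection{Q-balls with the Jeans mass}

Let $(a,\nu)$ be $K$-admissible. We construct a Q-ball with
\begin{equation}\label{built}
f(0)\le a,\qquad w(0)=\nu,\qquad
\ln\frac{\nu}{w(\infty)}\ge\theta:=\frac{\bp}{4\br},\qquad M\gtrsim J .
\end{equation}
Choose
\[
\nu_1^2=\nu^2-\frac{\bp}{2a^2},\qquad R=\frac{128S}{\bp},\qquad
\Pi=\max_{[0,a]}W,\qquad\kappa=\frac{\Pi}{4a}.
\]
Then $\ln(\nu/\nu_1)\ge\theta$, $\Pi\ge W(a)=\bp/2$ and $\sigma_{\nu_1}(a)\le S$. Since $R\ge128a/\sqrt{\bp}$, we have
\begin{equation}\label{small}
\frac8R\,\sigma_{\nu_1}(a)\le\frac\Pi8,\qquad\frac8R\sqrt\Pi\le\frac\kappa2 .
\end{equation}
Let $b$ maximise
\[
F(f)=W(f)-\frac8R\sigma_{\nu_1}(f)-\kappa f
\]
on $[0,a]$. By (\ref{small}), $F(b)\ge5\Pi/8>F(0)$. Hence $b>0$, $W(b)>0$ and $W_f(b)\ge\kappa>0$. Admissibility gives $W_f(a)<0$, so $b<a$. Note that $g<0$ and $p>0$ at any point where $f=b$ and $w\ge\nu_1$.

\medskip\noindent\emph{A late crossing of $b$ leads to an overshoot.}
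Suppose that a solution is falling up to a radius $r_c\ge R$ where $f=b$. Suppose also that $w\ge\nu_1$ for as long as it is falling and $r\le2r_c$. By ($*$), $\dot f(r_c)<0$. Apply (\ref{loss}) with $H_0=W(b)\le\Pi$. Using (\ref{small}), we get
\[
\dot f^2\ge F(b)-F(f)+\frac\kappa2(b-f)\ge\frac\kappa2(b-f),\qquad p\ge F(b)>0 .
\]
The solution therefore keeps falling. It reaches $f=0$ within a proper distance $2\sqrt{2b/\kappa}\le8a/\sqrt{\bp}<R$, and so it overshoots.

\medskip\noindent\emph{Such a crossing occurs.}
Consider the data $(\alpha,\nu)$ with $b\le\alpha\le a$. For a falling solution and $r\le2R$, Eqs.~(\ref{fall}) and (\ref{adm}) give
\[
\ln\frac\nu w\le576\,\br R^2\le\frac{576\cdot128^2}{K^2}\,\frac{\bp}{\br}<\theta .
\]
Thus $w>\nu_1$ there.

Let $\cal Z$ be the set of $\alpha$ for which the solution is falling up to some $r_c\in[0,R]$ with $f(r_c)=b$. It is closed, by the uniform bounds on falling solutions and continuous dependence. It contains $b$. It does not contain $a$, for which $g(0)\ge0$.

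Let $\alpha_*=\max\cal Z$, and suppose that its crossing radius is less than $R$. If $\alpha_*>b$, the crossing is transversal by ($*$), and $p>0$ up to it. If $\alpha_*=b$, then $\ddot f(0)<0$ and $p(0)>0$. In both cases slightly larger $\alpha$ would belong to $\cal Z$, which is impossible. Hence $r_c=R$, and $\alpha_*$ overshoots.

\medskip
Since $\alpha=a$ undershoots, some $\alpha\in(\alpha_*,a)$ gives a Q-ball. It crosses $b$ beyond $R$ and does not overshoot, so $w<\nu_1$ somewhere. This proves the redshift bound in (\ref{built}). By (\ref{fall}) and (\ref{bondi}), for every $r>0$,
\[
\theta\le144\big(\br r^2+M/r\big).
\]
Taking $r^2=\theta/(288\br)$ gives $M\ge1152^{-3/2}J$. If $M$ is finite, (\ref{vir}) also gives $Q\gtrsim J/\nu$.

\subsection{Q-balls with Planckian amplitude}

It remains to find a Q-ball with $M\gtrsim1/\Sigma$ and $w(0)\lesssim\Sigma$. If its energy is finite, (\ref{vir}) then gives $Q\gtrsim1/\Sigma^2$.

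We use two small numerical constants: first $\beta<1/2$ is fixed, and then $a<1$. Put $\Lambda=6\Sigma/(\beta a)^2$. There is a point $b\in[\beta a/2,\beta a]$ with $\sqrt{V(b)}\le2\Sigma/(\beta a)$, and so $V(b)\le\Lambda^2b^2/2$.

Suppose that $V_f\ge2\Lambda^2f$ somewhere in $[b,a]$, and let $a'$ be the first such point. The function $\Lambda^2f^2-V$ increases on $[b,a']$. The pair $(a',\Lambda)$ therefore has
\[
\bp\ge\Lambda^2\beta^2a^2/8,\qquad\br\le2\Lambda^2a^2,\qquad S\le2\Lambda a^2 .
\]
It is $K$-admissible once $a\le\beta^3/(92K)$, and $J\gtrsim1/\Lambda$. Section 3.4 supplies the required Q-ball.

Otherwise $V_f<2\Lambda^2f$ and $V<\Lambda^2f^2$ on $[b,a]$. We show that the data $(a,2\Lambda)$ overshoot. Put $L^2=6\ln(2/\beta)$. By (\ref{fall}), we can take $a$ so small that $w^2\ge3\Lambda^2$ while the solution is falling and $r\le L/\Lambda$. In that range $N\le2N(0)$. As long as also $f\ge b$, we have $p>0$ and $g\le-2\Lambda^2$, so (\ref{flux}) gives
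\begin{equation}\label{gauss}
-\dot f\ge\frac{\Lambda^2}{r^2}\int_0^rs^2f\,ds\ge\frac{\Lambda^2rf}{3}.
\end{equation}
The solution thus keeps falling, with $f\le ae^{-\Lambda^2r^2/6}$, and reaches $b$ at some $r_c\le L/\Lambda$.

By (\ref{fall}), $f\ge a/2$ for $r\le R:=1/(10\Lambda)$. Hence $r_c\ge R$, and the first inequality in (\ref{gauss}) gives
\[
|\dot f(r_c)|\ge\eta\Lambda a,\qquad\eta=1/(6000L^2).
\]
Since $\beta/\eta\to0$ as $\beta\to0$, we may fix $\beta$ so that this ratio is small. Then (\ref{loss}) applies with $\nu_1=0$ and $H_0=\eta^2\Lambda^2a^2/2$. The term subtracted from $H_0$ is at most
\[
80\Lambda\big(\sqrt{H_0}\,b+\Sigma\big)\le80\Lambda^2a^2(\eta\beta+\beta^2)\le H_0/2 .
\]
Both $p$ and $\dot f^2$ stay above $H_0/2$, so the solution overshoots.

Now lower $w_0$ at fixed $\alpha=a$ until $p(0)<0$. On the way we meet a Q-ball with $w_0<2\Lambda$. By (\ref{fall}) it has $f(R)\ge a/2$, and so
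\[
\frac a2\le6\int_R^\infty|\dot f|\,dr\le6\sqrt{M/R}.
\]
Thus $M\gtrsim1/\Lambda\asymp1/\Sigma$. This completes the proof of the theorem.

\section{Results for specific potentials}

Three consequences of (\ref{adm}) will be used repeatedly. An admissible pair satisfies
\begin{equation}\label{use}
0<\bp\le\tfrac12aV_f(a)-V(a),\qquad J\le\br^{-1/2},\qquad
J/\nu\le\sqrt2\,a/\br .
\end{equation}
By the first of these, $V/f^2$ has a positive derivative at $a$.

\subsection{Type I potential}

The first model of \cite{mv} has a plateau of height $V_0$ that ends in a steep rise at $f=\varphi_1$. More generally, let $V$ be nondecreasing with $V(\varphi_1)=V_0$. Assume that $V/f^2$ is nonincreasing up to $\varphi_1$, and that $V\ge V_0(f/2\varphi_1)^3$ beyond it. Let $\varphi_1/\MP$ be below a small numerical constant.

Admissible pairs have $a>\varphi_1$, so $\br\ge V_0\max\{1,(a/2\varphi_1)^3\}$. By (\ref{use}), $J\le V_0^{-1/2}$ and $J/\nu\lesssim\varphi_1/V_0$. The terms containing $\Sigma$ obey the same bounds up to a constant, because $\Sigma^2\gtrsim V_0/\varphi_1^3$.

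Conversely, take $\nu^2=4V_0/\varphi_1^2$. The function $\nu^2f^2-V$ equals $3V_0$ at $\varphi_1$ and is negative at $64\varphi_1$. At its maximum point $a\in(0,64\varphi_1)$ we have $V_f=2\nu^2a$, $\bp\asymp\br\asymp V_0$ and $S\lesssim\varphi_1\sqrt{V_0}$. This pair is $K$-admissible for small $\varphi_1$. Therefore
\begin{equation}\label{I}
E_{max}\asymp\frac{\MP^3}{\sqrt{V_0}},\qquad
Q_{max}\asymp\frac{\MP^3\varphi_1}{V_0}.
\end{equation}
This is the Q-star scaling of \cite{lynn}. Both quantities exceed the estimates of \cite{mv} by a factor of order $\MP/\varphi_1$.

\subsection{Type II potential}

The second model of \cite{mv} is
\[
V=\lambda f^2\big((f-v)^2+\epsilon v^2\big),\qquad0<\epsilon\le1 .
\]
Again let $v/\MP$ be below a small numerical constant, and put $\delta=\epsilon+v^2/\MP^2$.

A $k_0$-admissible pair has $a>v$, so $\br\ge\lambda\epsilon v^4$. Since $k_0S\le\sqrt{\br}$ and $\nu v\le\sqrt{\br}$, we also have
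\[
\sqrt\lambda\,v^3/6\le\sigma_0(v)\le S+\nu v^2/2\lesssim\sqrt{\br}.
\]
Hence $\br\gtrsim\lambda v^4\delta$. In addition, $\br\gtrsim\lambda a^4$ for $a\ge2v$, and $\Sigma\gtrsim\sqrt\lambda$. Together with (\ref{use}), these give the upper bounds in (\ref{II}) below.

For the lower bounds take $\nu^2=\lambda v^2\delta'$, where $\delta'=2\epsilon+A^2v^2$, $A$ is a large numerical constant and $v\le1/A$. The function $\nu^2f^2-V$ is at least $\lambda v^4\delta'/2$ at $f=v$ and is negative at $3v$. At its maximum point in $(0,3v)$ we have $V_f=2\nu^2a$, $\bp\asymp\br\asymp\lambda v^4\delta'$ and $S\lesssim\sqrt\lambda\,v^3$, with constants independent of $A$. The pair is $K$-admissible for large $A$. Thus, uniformly in $\epsilon$,
\begin{equation}\label{II}
E_{max}\asymp\frac{\MP^3}{v^2\sqrt{\lambda\delta}},\qquad
Q_{max}\asymp\frac{\MP^3}{\lambda v^3\delta}.
\end{equation}
For $\epsilon\gg v^2/\MP^2$, both exceed the estimates of \cite{mv} by a factor of order $\sqrt\epsilon\,\MP/v$. As $\epsilon\to0$ they saturate at the soliton star scaling of \cite{flp}.

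For both types, the Q-balls that realise these orders are relativistic. They have $\theta\gtrsim1$ in (\ref{built}), $\mu\le2\br r^3$ and $M\asymp\br^{-1/2}$. Let $\chi=\sup_r\mu/r$. Then
\[
\frac{\mu}{r^2}\le\min\Big(\sqrt{2\br\chi},\ \sqrt{\chi M}\,r^{-3/2}\Big).
\]
Integrating (\ref{bondi}), with the range split at $r=\br^{-1/2}$, gives $\theta\lesssim\sqrt\chi$. Hence $\chi\gtrsim1$. At a radius where $\mu/r\ge\chi/2$, we then have $r\asymp\mu(r)\asymp M$. A fixed fraction of the mass therefore lies within a fixed multiple of the Schwarzschild radius, however small $\varphi_1/\MP$ or $v/\MP$ may be.

\subsection{Potentials without repulsion}

If $V/f^2$ is nonincreasing everywhere, there are no admissible pairs. The theorem then reduces to
\begin{equation}\label{attr}
E_{max}\asymp\frac{\MP^4}{\int_0^{\MP}\sqrt V\,df},\qquad
Q_{max}\asymp\frac{E_{max}^2}{\MP^2}.
\end{equation}
For $V=m^2f^2$ this is Kaup's scaling. The gauge-mediated potential $V=m^4\ln(1+f^2/m^2)$, studied numerically in \cite{ts}, also belongs to this class. For $m\le\MP/2$ we obtain
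\[
E_{max}\asymp\frac{\MP^3}{m^2\sqrt{\ln(\MP/m)}},\qquad
Q_{max}\asymp\frac{\MP^4}{m^4\ln(\MP/m)} .
\]

\subsection{When a limit exists}

Suppose that, for small $f$ and some $c,C>0$,
\begin{equation}\label{crit}
V\ge cf^2,\qquad fV_f-2V\le Cf^{8/3}.
\end{equation}
By (\ref{use}), $J$ is bounded for small $a$. Admissibility implies $k_0a\le\bp/\br\le1$, and $J\le V(a)^{-1/2}$ is bounded on compact subsets of $(0,\infty)$. Hence $E_{max}<\infty$, whatever the potential does away from the origin. This covers every potential of class $C^3$ with a positive mass term.

The exponent $8/3$ corresponds to Chandrasekhar's adiabatic index $4/3$, and it cannot be lowered. Take $0<\gamma<2/3$, and let $V$ be a positive $C^2$ potential that near the origin equals
\[
V=m^2f^2\big(1-f^\gamma\sin^2\ln f\big).
\]
It has $\inf V/f^2<m^2$, which is the usual Q-ball condition, and $fV_f-2V=O(f^{2+\gamma})$.

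Choose $a_n\to0$ with $\sin^2\ln a_n=1$, and put $\nu^2=m^2(1-a_n^\gamma/2)$. The function $\nu^2f^2-V$ is positive at $a_n$ and negative at $e^{\pi/2}a_n$. At its maximum point in $(0,e^{\pi/2}a_n)$ we have $V_f=2\nu^2a$ and
\[
\bp\asymp m^2a_n^{2+\gamma},\qquad\br\lesssim m^2a_n^2,\qquad
S\lesssim ma_n^{2+\gamma/2}.
\]
These pairs are $K$-admissible for large $n$, and $J\gtrsim a_n^{3\gamma/2-1}/m\to\infty$.

The corresponding Q-balls of Section 3.4 have finite energy. Indeed, $w\le\nu<m$, so $p\ge0$ gives $\dot f^2\ge(m^2-\nu^2)f^2/2$ at large $r$. The decreasing function $f$ thus decays exponentially. Since $\dot f$ is bounded, $\int r^2\rho\,dr$ converges. This potential therefore has Q-balls of arbitrarily large finite energy.

\section{Discussion and Conclusions}

We have bounded the maximal energy and charge of spherical nodeless Q-balls from both sides by the explicit quantities (\ref{EQ}). Two mechanisms compete. Either the field reaches Planckian amplitude, which gives an energy $\MP^4/\Sigma$, or it forms a phase whose pressure can support its wall, which gives the Jeans mass of that phase. No nodeless spherical solution exceeds these scales by more than a numerical factor.

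The qualitative conclusion of \cite{mv}, that gravity limits Q-balls, is now proved under the condition (\ref{crit}). Section 4.4 shows that some such condition is needed. The quantitative limits of \cite{mv} are too low, and the likely reason can be seen in their derivation. With the normalisation $g_{tt}(0)=1$ used there, the frequency is our $w(0)$. The cubic equation for the radius has two positive roots, of which the smaller is kept. Their merger marks a minimum of $w(0)$, beyond which the radius can go on growing. A similar doubling of the thin-wall branch in this normalisation is seen numerically in \cite{bb}.

Our numerical constants are far from optimal, so numerical work remains the way to obtain the coefficient for a given potential. The two sides of the theorem also use different admissibility constants, although this makes no difference in (\ref{I}), (\ref{II}) or (\ref{attr}). We have not shown that the constructed solutions are stable. Excited, rotating and gauged Q-balls are not covered, nor are potentials with an infinite mass at the origin.

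\end{document}
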